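\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ud}{\overline{\mathrm d}_\Phi}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Folner}{F\o{}lner}

\title{Exact density thresholds for infinite unrestricted sumsets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a \Folner{} sequence in a countably infinite abelian group $G$. We study the largest upper density along $\Phi$ of a set containing no translate of a $k$-fold sumset $B+\dots+B$, where $B$ is infinite and summands may be repeated. For every $k$ we characterize the pairs $(G,\Phi)$ for which this threshold is less than $1$. For $k=2$ and $k=3$ we determine it for all $G$ and all $\Phi$. This sharpens a theorem of Charamaras, Kousek, Mountakis and Radi\'c and answers their three questions. For natural upper density, the threshold equals $1-1/(2k-1)$ when $k\le5$ and is strictly larger when $k\ge6$.
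\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kra, Moreira, Richter and Robertson proved that every subset of $\N$ with positive upper Banach density contains a translate of the set of sums of $k$ distinct elements of some infinite set. The case $k=2$, conjectured by Erd\H{o}s, is in \cite{KMRR1}, and the general case is in \cite{KMRR2}. Extensions to countable abelian groups are due to Charamaras and Mountakis \cite{CM} for $k=2$, and to Ackelsberg, Jamneshan and Shalom \cite{AJS} in general.

Positive density no longer suffices when summands may be repeated. Throughout, $G$ is a countably infinite abelian group, $\Phi=(\Phi_N)$ is a \Folner{} sequence in $G$, and $k\ge2$. Write
\[
B^{+k}=\{b_1+\dots+b_k:b_1,\dots,b_k\in B\},\qquad
\ud(A)=\limsup_{N\to\infty}\frac{|A\cap\Phi_N|}{|\Phi_N|}.
\]
Call $A\subset G$ \emph{$k$-free} if it contains no set $t+B^{+k}$ with $t\in G$ and $B$ infinite. Let $\theta_k(\Phi)$ be the supremum of $\ud(A)$ over $k$-free sets. Let $\theta^0_k(\Phi)$ be the same supremum over sets containing no $B^{+k}$ with $B$ infinite. Kousek and Radi\'c \cite{KR} found that $\theta_2=2/3$ for $\Phi_N=[1,N]\subset\Z$. For other groups we need some notation. Put $Y/q=\{x:qx\in Y\}$ and $G[q]=\{x:qx=0\}$.

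\begin{definition}
The group $G$ is \emph{$k$-regular} if $G/pG$ and $G[p]$ are finite for every prime $p\le k$. In that case, let $\Gamma$ be the set of positive integers with no prime factor above $k$, and put
\[
w(q)=\frac{[G:qG]}{|G[q]|}\quad(q\in\Gamma),\qquad
\alpha_k(\Phi)=\liminf_{N\to\infty}\frac{|\Phi_N\cap\Phi_N/2\cap\dots\cap\Phi_N/k|}{|\Phi_N|}.
\]
\end{definition}

Our starting point is a theorem of Charamaras, Kousek, Mountakis and Radi\'c.

\begin{theorem}[{\cite[Theorem 1.3]{CKMR}}]\label{thm:CKMR}
If $\ell=[G:2G]$ and $r=|G[2]|$ are finite, then
\[
\theta_2(\Phi)\le1-\frac{\ell\,\alpha_2(\Phi)}{\ell+r},\qquad
\theta^0_2(\Phi)\le1-\frac{\alpha_2(\Phi)}{\ell+r}.
\]
\end{theorem}

For each possible pair $(\ell,r)$, those authors give one group and one sequence for which equality holds. They ask for a characterization of the pairs $(G,\Phi)$ that admit a threshold for $B+B+B$ (Question 1.5 of \cite{CKMR}). They also ask whether their bound is attained for every $\Phi$ with $\alpha_2(\Phi)>0$ (Question 1.6), or at least for one such $\Phi$ in each group (Question 1.7).

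Kousek \cite{Kou} has since shown that $A$ is not $2$-free if its densities along $\Phi$ and $\Phi/2$ have sum greater than $1$. This implies Theorem \ref{thm:CKMR}, but it does not determine $\theta_2(\Phi)$, and \cite{Kou} records Question 1.7 as open. We know of no earlier nontrivial upper bound for $\theta_k$ with $k\ge3$.

Our first result treats every $k$. Its case $k=2$ contains Theorem \ref{thm:CKMR}, and its case $k=3$ answers Question 1.5.

\begin{theorem}\label{thm:all}
For all $G$, $\Phi$ and $k$ we have $1-\theta^0_k(\Phi)=(1-\theta_k(\Phi))/[G:kG]$. Moreover, $\theta_k(\Phi)<1$ if and only if $G$ is $k$-regular and $\alpha_k(\Phi)>0$. In that case
\[
\theta_k(\Phi)\le1-\frac{\alpha_k(\Phi)}{\sum_{j=1}^k n_j/w(j)},\qquad\text{where } n_j=\lceil2^{k-j-1}\rceil.
\]
\end{theorem}

To describe the exact threshold, fix $b_0\in B$. Then $t+B^{+k}$ contains a fixed translate of $jb$ for each $j\le k$ and $b\in B$. One can therefore build $k$-free sets by robustly avoiding the patterns $\{x,2x,\dots,kx\}$. The next definition measures how well this can be done.

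\begin{definition}\label{def:delta}
Let $G$ be $k$-regular, and define $e\ge0$ by $\{n\in\Z:nG\text{ is finite}\}=e\Z$. If $e=0$, put $Q_L=\{\prod_{p\le k}p^{a_p}:0\le a_p<L\}$. If $e>0$, then $e$ has no prime factor $p\le k$, and we let $Q_L\subset\Gamma$ be a fixed set of representatives for the residues of $\Gamma$ modulo $e$.

A set $J\subset Q_L$ is \emph{independent} if there is no $q\in Q_L$ such that each of $q,2q,\dots,kq$ is congruent modulo $e$ to an element of $J$. With $w(J)=\sum_{q\in J}w(q)$, put
\[
\delta_{L,N}=\frac1{|Q_L||\Phi_N|}\sum_{x\in G}\max\{w(J):J\subset Q_L\text{ independent},\ Jx\subset\Phi_N\}
\]
and $\delta_k(\Phi)=\limsup_{L\to\infty}\limsup_{N\to\infty}\delta_{L,N}$.
\end{definition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be $k$-regular. Then some $k$-free set $A$ has $\ud(A)\ge\delta_k(\Phi)$. Suppose in addition that
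\begin{equation}\label{eq:hyp}
k\le3,\qquad\text{or}\qquad k\le5\text{ and $G$ is $n$-regular for every $n$.}
\end{equation}
Then $\theta_k(\Phi)=\delta_k(\Phi)$.
\end{theorem}

Theorems \ref{thm:all} and \ref{thm:main} give the thresholds for $B+B$ and $B+B+B$ in every group and along every \Folner{} sequence. For $B+B$ the answer is an alternating sum, of which $\alpha_2(\Phi)$ sees only the first term.

\begin{corollary}\label{cor:two}
Let $\ell=[G:2G]$ and $r=|G[2]|$ be finite, and put $a_j(N)=|\bigcap_{i=0}^j\Phi_N/2^i|/|\Phi_N|$. Let $\kappa=1/(2n)$ if $e>0$ and $2$ has odd order $n$ modulo $e$, and let $\kappa=0$ otherwise. Then
\[
1-\theta_2(\Phi)=\lim_{L\to\infty}\liminf_{N\to\infty}\Big(\kappa\,a_L(N)+\sum_{j=1}^L(-1)^{j-1}\Big(1-\frac jL\Big)\min\Big\{1,\frac\ell r\Big\}^ja_j(N)\Big).
\]
\end{corollary}

Two examples answer Questions 1.6 and 1.7 of \cite{CKMR} in the negative.
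\begin{itemize}
\item For $\Phi_N=[N,4N]\subset\Z$ we have $a_1\to1/3$ and $a_2\to0$. Hence $\theta_2^0=5/6$, whereas Theorem \ref{thm:CKMR} gives $8/9$.
\item In $\bigoplus_\N\F_7$ we have $\ell=r=1$, $n=3$ and $a_j=a_2$ for $j\ge2$. Hence every $\Phi$ satisfies $1-\theta^0_2=\liminf(a_1-a_2/3)\ge\frac23\alpha_2$. The bound $1-\frac12\alpha_2$ is thus never attained when $\alpha_2>0$. Along an exhaustion by finite subgroups the threshold is $1/3$.
\end{itemize}

It is natural to expect that $\theta_k=\delta_k$ for all $k$. This is false already for natural density, and the restriction $k\le5$ is sharp.

\begin{theorem}\label{thm:N}
Let $G=\Z$ and $\Phi_N=[1,N]$. If $k\le5$, then
\[
\theta_k=1-\frac1{2k-1},\qquad\theta_k^0=1-\frac1{k(2k-1)}.
\]
If $k\ge6$, then $\delta_k\le1-\frac1{2k-1}<1-\frac1{2k}\le\theta_k\le1-\frac1{k2^{k-1}}$.
\end{theorem}

For instance, a subset of $\N$ of upper density greater than $4/5$ contains some $t+B+B+B$, and one of upper density greater than $14/15$ contains some $B+B+B$. Neither constant can be lowered.

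In Section \ref{sec:translation} we reduce the upper bounds to the existence of what we call balanced measures. They are a variant of the progressive measures of \cite{KMRR2}, and indexing such measures by words follows Hern\'andez \cite{Her} (see Remark \ref{rem:Her}). Section \ref{sec:all} constructs them for all $k$, and Section \ref{sec:five} constructs them with more control under \eqref{eq:hyp}. The only deep result we quote is a convergence and recurrence theorem of Austin \cite{Aus}. We use the seminorms and cubes of Host and Kra \cite{HK1}, but no structure theorem. Correlation sequences replace the nilsequences of \cite{HK2}; the close relation between the two classes is due to Frantzikinakis \cite{Fra}. Li and Su \cite{LS} avoid structure theory by different means for the pattern $B_1+\dots+B_k$. Section \ref{sec:optimal} proves optimality, and Section \ref{sec:necessity} shows that the assumptions are needed.

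Our results leave the following open.

\begin{question}
What is $\theta_k$ for $\Phi_N=[1,N]$ and $k\ge6$? What are $\theta_4$ and $\theta_5$ in the groups not covered by \eqref{eq:hyp}?
\end{question}

\noindent\textbf{Notational conventions.}
Functions and Hilbert spaces are real. Measures on compact Hausdorff spaces are Radon probability measures. We write $T^gf=f\circ T^g$. If $qG$ has finite index, $\mathcal T_q\ni0$ is a set of coset representatives for it. The notion of a \emph{stable} sequence of sets and the symbols $Y\approx Y'$ and $q\cdot Y$ are explained in the appendix.

\section{Translation to a dynamical statement}\label{sec:translation}

\subsection{Equivalence of the shifted and unshifted problems}

The following is the argument of \cite[Section 2.1]{CKMR}, with $k$ in place of $2$.

\begin{lemma}\label{lem:shift}
If $n=[G:kG]<\infty$, then $1-\theta_k^0(\Phi)=(1-\theta_k(\Phi))/n$.
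\end{lemma}

\begin{proof}
By the pigeonhole principle we need only consider sets $B$ inside one coset of $kG$, and for these $B^{+k}\subset kG$. Suppose that $A$ contains no $B^{+k}$. Then $(A\cap kG)+\mathcal T_k$ is $k$-free. Indeed, if it contained $t_0+kg+B^{+k}$ with $t_0\in\mathcal T_k$, then $A$ would contain $(B+g)^{+k}$. Hence $\theta_k\ge n\,\ud(A\cap kG)\ge n\,\ud(A)-(n-1)$.

Conversely, let $A$ be $k$-free. For some $t$, the set $(A-t)\cap kG$ has upper density at least $\ud(A)/n$. Its union with $G\setminus kG$ contains no $B^{+k}$.
\end{proof}

From now until the end of Section \ref{sec:five}, $G$ is $k$-regular.

\subsection{Terminology and background from ergodic theory}

An invariant measure is ergodic if and only if it is an extreme point of the set of invariant measures. We identify invariant means on $G$ with invariant measures on $\beta G$. The \emph{$m$-law} of a map from $G$ to a compact space is the image of the mean $m$ under it. We write $\E^m_b$ for the average with respect to $m$, and $\E_h$ for the average with respect to an arbitrary invariant mean. We define measures on products by using the standard fact that a normalized multilinear functional on $C(K_1)\times\dots\times C(K_n)$, nonnegative on nonnegative functions, is given by a measure on $\prod K_i$.

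If a measure $\mu$ is invariant under a subgroup of finite index, $\Av\mu$ denotes the average of its finitely many translates. It is the only invariant measure in their convex hull, and it dominates a positive multiple of $\mu$. It is ergodic if $\mu$ is ergodic for the subgroup, because an invariant set has the same measure, $0$ or $1$, for all translates of $\mu$.

For an invariant mean $m$ and $q\in\Gamma$, let $m_q$ be $\Av$ of the image of $m$ under $x\mapsto qx$. Then $(m_q)_{q'}=m_{qq'}$, and $m_q$ is ergodic if $m$ is. If $m$ is ergodic and $q\equiv q'\pmod e$, then $m_q=m_{q'}$. Indeed, $q'x-qx$ lies in the finite group $eG$, so $m_{q'}$ is bounded by a multiple of $m_q$.

A bounded map $v$ from a countable abelian group to a Hilbert space \emph{converges on average} to $\bar v$ if its averages along every \Folner{} sequence tend to $\bar v$ in norm. Equivalently, for each $\varepsilon>0$ there is a finitely supported probability $\pi$ such that
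\begin{equation}\label{eq:uniform}
\Big\|\sum_g\pi(g)v_{h+g}-\bar v\Big\|<\varepsilon\qquad\text{for all }h.
\end{equation}
Every invariant mean then gives $\E_hv_h=\bar v$. By \eqref{eq:uniform}, if $M\in\Gamma$ and $g\mapsto v_{Mg+t}$ converges on average for each $t\in G$, then so does $v$.

\begin{theorem}[Austin \cite{Aus}]\label{thm:Austin}
Let $T_1,\dots,T_n$ be commuting measure-preserving actions of a countable abelian group on a probability space $(\Omega,\mu)$, and let $f_i\in L^\infty(\mu)$. Then $h\mapsto\prod_iT_i^hf_i$ converges on average in $L^2(\mu)$. If $\mu(U)>0$, then $\E_h\,\mu(\bigcap_iT_i^{-h}U)>0$.
\end{theorem}

Austin uses the iterates $T_1^h\cdots T_i^h$, which is equivalent for abelian groups. Interlacing \Folner{} sequences shows that the limit does not depend on the sequence.

We apply Theorem \ref{thm:Austin} to tensor squares, through the next lemma.

\begin{lemma}\label{lem:compact}
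Let $\mathcal A\subset\ell^\infty(G)$ be a closed, unital, translation-invariant algebra. Let $(W,\omega,T)$ be an ergodic system and $\iota\colon\mathcal A\to L^\infty(\omega)$ a unital equivariant homomorphism. Let $v,v'\colon G\to\mathcal H$ be bounded maps to a Hilbert space such that $n\mapsto v'_n\otimes v'_n$ converges on average. Assume that $\langle v_n,\xi\rangle$, $\langle v'_n,\xi\rangle$ and $\langle v_n,v'_{n+h}\rangle$, as functions of $n$, lie in $\mathcal A$ for all $\xi\in\mathcal H$ and $h\in G$. For $f\in L^\infty(\omega)$ define $[f,v]\in\mathcal H$ by
\[
\langle[f,v],\xi\rangle=\int f\cdot\iota(n\mapsto\langle v_n,\xi\rangle)\,d\omega,
\]
and define $[f,v']$ likewise. Then, for $f,f'\in L^\infty(\omega)$,
\[
\E_h\int f\cdot T^hf'\cdot\iota(n\mapsto\langle v_n,v'_{n+h}\rangle)\,d\omega=\langle[f,v],[f',v']\rangle.
\]
\end{lemma}

\begin{proof}
Let $\Xi\in\mathcal H\otimes\mathcal H$ be the average of $v'\otimes v'$. For an orthogonal projection $P$ of finite rank, write $\langle v_n,v'_{n+h}\rangle=\langle Pv_n,Pv'_{n+h}\rangle+r_h(n)$. Expand the first term in an orthonormal basis of the range of $P$. By the mean ergodic theorem it contributes $\langle P[f,v],P[f',v']\rangle$. Next,
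\[
r_h(n)^2=\langle v_n\otimes v_n,(P^\perp\otimes P^\perp)(v'_{n+h}\otimes v'_{n+h})\rangle.
\]
So, with $\pi$ as in \eqref{eq:uniform} for $v'\otimes v'$, we have for all $n$ and $h$
\[
\sum_g\pi(g)r_{h+g}(n)^2\le\|v\|_\infty^2\big(\|(P^\perp\otimes P^\perp)\Xi\|+\varepsilon\big).
\]
Since $\iota$ is positive and $\E_h$ is invariant, Cauchy--Schwarz shows that $r_h$ contributes $O(\|(P^\perp\otimes P^\perp)\Xi\|^{1/2})$. Now let $P$ increase.
\end{proof}

\subsection{Dynamical reformulation}

Fix $A\subset G$. Let $X=\{0,1\}^G$ with the shift action $T$, and put $a=1_A\in X$ and $E=\{x:x(0)=1\}$. Thus $g\in A$ if and only if $T^ga\in E$.

A \emph{graded set} is a finite set $I$ with degrees $s(i)\in\Gamma$. The group acts on $X^I$ by $(S^gx)_i=T^{s(i)g}x_i$. If $M\in\Gamma$ is a common multiple of the degrees, then
\begin{equation}\label{eq:coset}
T^{c(Mg+t)}x_i=T^{ct}(S^{cMg/s(i)}x)_i\qquad(c\in\Z).
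\end{equation}
By Theorem \ref{thm:Austin}, every finite product of terms $f(T^{cg}x_i)$, with $f\in C(X)$, therefore converges on average in $L^2(\sigma)$ for each $S$-invariant measure $\sigma$.

Given a graded set $I$ with degrees at most $k$, add a symbol $\emptyset$ with $s(\emptyset)=0$ and $x_\emptyset=a$. A \emph{slot} is a pair $(l,i)$ with $i\in I\cup\{\emptyset\}$ and $1\le l\le k-s(i)$. We call $I$ a \emph{scheme} if each slot is assigned an element $l*i\in I$ of degree $s(i)+l$.

\begin{definition}
Let $I$ be a scheme and $m$ an invariant mean. An $S$-invariant measure $\sigma$ on $X^I$ is \emph{balanced} for $m$ if, for all $F\in C(X^I)$ and $f_{l,i}\in C(X)$,
\begin{equation}\label{eq:bal}
\E^m_b\int F(x)\prod_{(l,i)}f_{l,i}(T^{lb}x_i)\,d\sigma
=\E_h\int F(x)\prod_{(l,i)}f_{l,i}(T^{lh}x_{l*i})\,d\sigma,
\end{equation}
where the products run over all slots.
\end{definition}

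\begin{proposition}\label{prop:sumset}
Let $\sigma$ be balanced, and let $t\in G$. Suppose that, with positive $\sigma$-probability, $T^tx_i\in E$ for all $i$ of degree $k$. Then $t+B^{+k}\subset A$ for some infinite $B$.
\end{proposition}

\begin{proof}
Put $U^0_i=T^{-t}E$ if $s(i)=k$, and $U_i^0=X$ otherwise. Suppose we have clopen sets $U^{n-1}_i$ whose product $U$ has positive measure. Apply \eqref{eq:bal} with $F=1_U$ and with $f_{l,i}$ the indicator of $U^{n-1}_{l*i}$. For $h=k!\,g$, formula \eqref{eq:coset} shows that the integral on the right is at least the measure of an intersection of finitely many sets $S^{-cg}U$. By Theorem \ref{thm:Austin} the right side of \eqref{eq:bal} is positive.

Hence the integral on the left is positive for infinitely many $b$. Choose such an element $b_n\notin\{b_1,\dots,b_{n-1}\}$. Then $T^{lb_n}a\in U^{n-1}_{l*\emptyset}$ for all $l\le k$, and the sets
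\[
U_i^n=U_i^{n-1}\cap\bigcap_{l}T^{-lb_n}U^{n-1}_{l*i}
\]
have a product of positive measure. This continues the induction.

Let $B=\{b_1,b_2,\dots\}$. Each $y\in B^{+k}$ equals $l_1b_{n_1}+\dots+l_db_{n_d}$ with $n_1>\dots>n_d$, $l_j\ge1$ and $\sum l_j=k$. We have $T^{l_1b_{n_1}}a\in U^{n_1-1}_{l_1*\emptyset}\subset U^{n_2}_{l_1*\emptyset}$. Applying $T^{l_2b_{n_2}}$ takes this point into $U^{n_2-1}_{l_2*(l_1*\emptyset)}$, and so on. Finally $T^ya\in T^{-t}E$.
\end{proof}

\section{Balanced measures and the bound in Theorem \ref{thm:all}}\label{sec:all}

\subsection{An extension lemma}

Let $K$ be a finite set. For $c\in K$ let $s_c,l_c\ge0$ be integers with $1\le s_c+l_c\le k$, and let $(u,b)\in G^2$ act on coordinate $c$ of $X^K$ by $T^{s_cu+l_cb}$. Let $\Delta\le G^2$ be the diagonal.

If $\tau$ is a $\Delta$-invariant measure and $F\in C(X^K)$, then $g\mapsto F\circ(ng,n'g)$ converges on average in $L^2(\tau)$ for all $n,n'\in\Z$. This follows from \eqref{eq:coset} and the Stone--Weierstrass theorem. Since $G^2=\Delta+(0\times G)$, the measure
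\[
\tau^\sharp=\E_h\,(0,h)_*\tau
\]
is the only $G^2$-invariant measure in the closed convex hull of the translates of $\tau$.

\begin{lemma}\label{lem:extend}
Let $K'\subset K$, let $\tau$ be a $\Delta$-invariant measure on $X^{K'}$, and let $\tilde\lambda$ be a $G^2$-invariant measure on $X^K$ that projects to $\tau^\sharp$. Then $\tau$ has a $\Delta$-invariant extension $\tilde\tau$ to $X^K$ with $\tilde\tau^\sharp=\tilde\lambda$.
\end{lemma}

\begin{proof}
By induction we may assume that there is one new coordinate, with parameters $(s,l)$. The subgroup $\Lambda=\{(lg,-sg):g\in G\}$ acts trivially on it. The subgroup $\Lambda+\Delta$ contains $0\times(s+l)G$, so it has finite index in $G^2$.

The measure $\lambda_0=\E_{g\in\Lambda}\,g_*\tau$ is $(\Lambda+\Delta)$-invariant, and $\Av\lambda_0=\tau^\sharp$. Put $\tilde\lambda_0=(d\lambda_0/d\tau^\sharp)\,\tilde\lambda$. This is a $(\Lambda+\Delta)$-invariant extension of $\lambda_0$, and $\Av\tilde\lambda_0=\tilde\lambda$.

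For $F\in C(X^{K'})$, let $\bar F\in L^2(\tau)$ and $\hat F\in L^2(\lambda_0)$ be the averages of $F\circ g$ over $g\in\Lambda$. Thus $\hat F$ is the projection of $F$ onto the space $\mathcal I$ of $\Lambda$-invariant functions in $L^2(\lambda_0)$. By \eqref{eq:uniform},
\[
\langle\hat F,\hat F'\rangle_{\lambda_0}
=\E_{g\in\Lambda}\E_{g'\in\Lambda}\int(F\circ g')\,(F'\circ(g'+g))\,d\tau
=\langle\bar F,\bar F'\rangle_\tau.
\]
Hence $\hat F\mapsto\bar F$ extends to an isometry $\Theta\colon\mathcal I\to L^2(\tau)$. It is unital and commutes with $\Delta$. It is also positive, since a nonnegative element of $\mathcal I$ is a limit of functions $\hat F$ with $F\ge0$.

For a continuous function $f$ of the new coordinate, $f^*=\E_{\tilde\lambda_0}(f\mid X^{K'})$ belongs to $\mathcal I$. Define
\[
\int F\otimes f\,d\tilde\tau=\int F\cdot\Theta f^*\,d\tau.
\]
This is a $\Delta$-invariant extension of $\tau$, and
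\[
\E_{g\in\Lambda}\int(F\otimes f)\circ g\,d\tilde\tau
=\langle\bar F,\Theta f^*\rangle_\tau=\langle\hat F,f^*\rangle_{\lambda_0}=\int F\otimes f\,d\tilde\lambda_0.
\]
So $\tilde\lambda=\Av\tilde\lambda_0$ lies in the closed convex hull of the translates of $\tilde\tau$, and hence equals $\tilde\tau^\sharp$.
\end{proof}

\subsection{The scheme of words}

In this subsection $I$ is the set of nonempty words in the positive integers with sum at most $k$. The degree of a word is its sum, and $l*i$ is the word $i$ followed by $l$. Every word equals $l*i$ for exactly one slot.

\begin{proposition}\label{prop:words}
For every ergodic mean $m$, there is a measure on $X^I$ that is balanced for $m$.
\end{proposition}

\begin{proof}
Let $I_n$ be the set of words of length at most $n$. We construct $S$-invariant measures $\sigma_n$ on $X^{I_n}$ that satisfy \eqref{eq:bal} when the products are restricted to slots with $l*i\in I_n$. The measure $\sigma_k$ is then balanced. Let $\sigma_1$ be the $m$-law of $(T^{lb}a)_{l\le k}$. It is ergodic, so both sides of \eqref{eq:bal} equal $\int F\,d\sigma_1\int\bigotimes_lf_{l,\emptyset}\,d\sigma_1$.

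Suppose that $\sigma_n$ is given. Let $K$ consist of the elements $i\in I_n$, with parameters $(s(i),0)$, and of the slots $(l,i)$ with $l*i\in I_{n+1}$, with parameters $(s(i),l)$. Obtain $K'$ by keeping $I_n$ and the slots with $l*i\in I_n$. Let $\tilde\lambda$ be the $m$-average over $b$ of the law of $(x,(T^{lb}x_i)_{(l,i)})$ under $\sigma_n$. Let $\tau$ be the law of $(x,(x_{l*i})_{(l,i)})$ on $X^{K'}$.

Then $\tilde\lambda$ is $G^2$-invariant and $\tau$ is $\Delta$-invariant. The inductive hypothesis says that $\tilde\lambda$ projects to $\tau^\sharp$. Apply Lemma \ref{lem:extend}, and call the coordinate of each new slot $x_{l*i}$. We obtain an $S$-invariant extension $\sigma_{n+1}$ of $\sigma_n$ that satisfies \eqref{eq:bal} for all slots in $K$, provided that $F\in C(X^{I_n})$.

It remains to remove this proviso. Put
\[
V_b=\prod f_{l,i}(T^{lb}x_i)\in L^2(\sigma_n),\qquad
V'_h=\prod f_{l,i}(T^{lh}x_{l*i})\in L^2(\sigma_{n+1}).
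\]
Let $\bar V=\E^m_bV_b$, taken weakly, and let $\bar V'$ be the average of $V'$. We know that $\bar V$ is the conditional expectation of $\bar V'$ on $X^{I_n}$, and we need $\bar V=\bar V'$. It suffices to show that their norms agree.

Use \eqref{eq:bal} with $F=1$ and the functions $f_{l,i}\cdot T^{lg}f_{l,i}$, and average over $g$. This gives
\[
\E_g\E^m_b\langle V_b,V_{b+g}\rangle=\E_g\E_h\langle V'_h,V'_{h+g}\rangle=\|\bar V'\|^2.
\]
Write $V_b=f(b)v_b$, where the scalar $f(b)$ collects the slots with $i=\emptyset$. By \eqref{eq:coset} for $\sigma_n\times\sigma_n$, the sequence $v_b\otimes v_b$ converges on average. Lemma \ref{lem:compact}, with $\mathcal A=\ell^\infty(G)$ and $W=(\beta G,m)$, shows that the left side equals $\|\bar V\|^2$.
\end{proof}

For $k=2$, the following is a form of Kousek's theorem \cite{Kou}.

\begin{corollary}\label{cor:union}
If $A$ is $k$-free, then $\sum_{j=1}^kn_j\,m_j(G\setminus A)\ge1$ for every invariant mean $m$.
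\end{corollary}

\begin{proof}
By the Krein--Milman theorem we may assume that $m$ is ergodic. Let $\sigma$ be given by Proposition \ref{prop:words}. Use \eqref{eq:bal} with $F=1$ and a single slot. It shows that $\Av$ of the law of $x_{l*i}$ equals $\Av$ of the law of $x_i$ if $i\ne\emptyset$, and equals the $m_l$-law of $T^ba$ if $i=\emptyset$. So if $i$ has degree $k$ and first letter $j$, the average of $\sigma(T^tx_i\notin E)$ over $t\in\mathcal T_k$ is $m_j(G\setminus A)$. There are $n_j$ such words. If the inequality failed, the union bound would give a $t$ to which Proposition \ref{prop:sumset} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:all}]
Let $A$ be $k$-free. Choose a nonprincipal ultrafilter along which $|A\cap\Phi_N|/|\Phi_N|\to\ud(A)$. Apply Lemma \ref{lem:means} to $Y=\bigcap_{j\le k}\Phi/j$. Since $j\cdot Y\subset\Phi$ up to $\approx$, we get
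\[
w(j)\,\alpha_k(\Phi)\,m^Y_j(G\setminus A)\le1-\ud(A).
\]
Corollary \ref{cor:union} gives the bound. The rest of the theorem is proved in Section \ref{sec:regular}.
\end{proof}

\section{The upper bound in Theorem \ref{thm:main}}\label{sec:five}

The union bound loses information. For the exact threshold we must couple the behavior of $A$ along all the means $m_q$ on one probability space.

\subsection{Correlation sequences}

Let $\mathcal C\subset\ell^\infty(G)$ be the uniform closure of the span of the functions $n\mapsto\int f_0\prod_iT_i^nf_i\,d\mu$, where the $T_i$ are finitely many commuting measure-preserving $G$-actions and the $f_i$ are bounded. Taking product systems shows that $\mathcal C$ is an algebra. It is closed under the substitutions $n\mapsto qn+g$.

Let $Z$ be the spectrum of $\mathcal C$. It contains a dense image of $G$, and the maps $z\mapsto qz+g$ are defined and continuous on it. By Theorem \ref{thm:Austin}, $Z$ has a unique invariant measure. A \emph{system over $Z$} is a compact $G$-space $W$ with an invariant measure $\omega$ and a continuous equivariant map to $Z$. We write $\iota\colon\mathcal C\to C(W)$ for the induced homomorphism.

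For bounded functions $f_\epsilon$ on $W$, indexed by $\epsilon\in\{0,1\}^d$, define the Host--Kra forms by
\[
\langle f\rangle_0=\int f\,d\omega,\qquad
\langle(f_\epsilon)\rangle_{d+1}=\E_h\langle(f_{\epsilon0}\cdot T^hf_{\epsilon1})_\epsilon\rangle_d.
\]
We write $\langle f\rangle_d$ when all the functions equal $f$.

\begin{lemma}\label{lem:inverse}
Let $W$ be an ergodic system over $Z$. The forms above do not depend on the means used. If $\E(f\mid Z)=0$, then $\langle f\rangle_d=0$ for all $d$.
\end{lemma}

\begin{proof}
Passing to the spectrum of $L^\infty(\omega)$, we may assume that $L^\infty(\omega)=C(W)$. Let $\Omega_d=W^{\{0,1\}^d\setminus\{0\}}$. The $i$-th \emph{face action} applies $T^g$ to the coordinates with $\epsilon_i=1$. We construct measures $\omega_d$ on $\Omega_d$, invariant under the $d$ face actions, such that
\begin{equation}\label{eq:root}
\langle(f_\epsilon)\rangle_d=\int f_0\cdot\iota\Big(n\mapsto\int\bigotimes_{\epsilon\ne0}T^nf_\epsilon\,d\omega_d\Big)\,d\omega.
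\end{equation}
Each coordinate is moved by some face action, so the inner function lies in $\mathcal C$. Thus \eqref{eq:root} implies the lemma.

The case $d=0$ is trivial. Given $\omega_d$, define $\omega_{d+1}$ on $\Omega_d\times W\times\Omega_d$ by
\[
\int F\otimes f\otimes F'\,d\omega_{d+1}=\int f\cdot\iota\Big(n\mapsto\int F\cdot T^nF'\,d\omega_d\Big)\,d\omega,
\]
where $T^n$ acts diagonally on $\Omega_d$. This measure is invariant under the first $d$ face actions because $\omega_d$ is. It is invariant under the last one, which moves $f$ and $F'$, because $\omega$ is invariant.

Put $F=\bigotimes_{\epsilon\ne0}f_{\epsilon0}$ and $F'=\bigotimes_{\epsilon\ne0}f_{\epsilon1}$. Consider $v_n=T^nF$ and $v'_n=T^nF'$ in $L^2(\omega_d)$. They are products of translates under the commuting face actions. By Theorem \ref{thm:Austin}, Lemma \ref{lem:compact} applies to them with $\mathcal A=\mathcal C$. Together with \eqref{eq:root} it gives
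\[
\langle(f_\epsilon)\rangle_{d+1}=\langle[f_{00},v],[f_{01},v']\rangle
=\int f_{00}\cdot\iota(n\mapsto\langle v_n,[f_{01},v']\rangle)\,d\omega.
\]
Finally, $\langle v_n,[f_{01},v']\rangle=\int T^nF\otimes f_{01}\otimes F'\,d\omega_{d+1}$. Applying the last face action gives \eqref{eq:root} for $d+1$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $(s_c,l_c)$, $1\le c\le n$, be pairs of coprime integers such that $(s_cl_{c'}-s_{c'}l_c)G$ has finite index whenever $c\ne c'$. Let $W_c$ be ergodic systems over $Z$, and let $(u,b)\in G^2$ act on $W_c$ as $s_cu+l_cb$. Then there is at most one $G^2$-invariant joining $\lambda$ of the $W_c$ whose image in $Z^n$ is supported on the closure of $\{(s_cu+l_cb)_c:u,b\in G\}$.
\end{lemma}

\begin{proof}
We claim that, for $1\le d\le n$ and functions $|f_c|\le1$ on $W_c$,
\[
\Big|\int\prod_{c\le d}f_c\,d\lambda\Big|^{2^d}\le C_d\langle f_1\rangle_d.
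\]
For $d=1$ this is ergodicity. For the inductive step, note that $f_{d+1}$ is invariant under $\{(l_{d+1}g,-s_{d+1}g):g\in G\}$. Put $q_c=s_cl_{d+1}-s_{d+1}l_c$. By Cauchy--Schwarz and the mean ergodic theorem,
\[
\Big|\int\prod_{c\le d+1}f_c\,d\lambda\Big|^2\le\E_g\int\prod_{c\le d}f_c\cdot T^{q_cg}f_c\,d\lambda.
\]
Raise this to the power $2^d$ and use Jensen's inequality and the inductive hypothesis. Since $\langle\cdot\rangle_d\ge0$, we get the bound
\[
C_d\,\E_g\langle f_1T^{q_1g}f_1\rangle_d\le C_d[G:q_1G]\langle f_1\rangle_{d+1}.
\]
This proves the claim.

By symmetry and Lemma \ref{lem:inverse}, the integral $\int\prod_cf_c\,d\lambda$ does not change if each $f_c$ is replaced by $\E(f_c\mid Z)$. So $\lambda$ is determined by its image in $Z^n$. For $\phi_c\in\mathcal C$, the function $(u,b)\mapsto\prod_c\phi_c(s_cu+l_cb)$ converges on average, by Theorem \ref{thm:Austin} for $G^2$. Hence the given orbit closure carries only one invariant measure.
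\end{proof}

\subsection{Gluing measures}

For a graded set $I$, let $G$ act on $X^I\times Z$ by $(x,z)\mapsto(S^gx,z+g)$. Let $\sigma$ be an invariant measure, and let $K$ be a list of coordinates whose degrees are divisible by $d\in\Gamma$. Give them the new degrees $s(i)/d$. The law of $((x_i)_{i\in K},dz)$ is then invariant under $dG$, and we denote $\Av$ of this law by
\[
\sigma[K;d].
\]
It is ergodic if $\sigma$ is. For $K'\subset K$ we have $\sigma[K;d][K';d']=\sigma[K';dd']$.

\begin{lemma}\label{lem:glue}
Let $\sigma$ on $X^I\times Z$ and $\eta$ on $X^{K\sqcup K'}\times Z$ be ergodic, where $K\subset I$ may be empty and $K'$ is a set of new coordinates. Suppose that $\eta$ projects to $\sigma[K;d]$. Then $\sigma$ has an ergodic extension $\sigma'$ to $X^{I\sqcup K'}\times Z$ with $\sigma'[K\sqcup K';d]=\eta$.
\end{lemma}

\begin{proof}
The law of $(x_K,dz)$ has a bounded density $\phi$ with respect to $\sigma[K;d]$. For $f\in C(X^{K'})$ we may therefore define
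\[
\int F\otimes f\,d\sigma''=\int F(x,z)\cdot\E_\eta(f\mid X^K\times Z)(x_K,dz)\,d\sigma.
\]
This is an invariant extension of $\sigma$. Under it, $(x_{K\sqcup K'},dz)$ has law $\phi\eta$, and $\Av(\phi\eta)=\eta$. Since $\sigma$ and $\eta$ are extreme, the invariant extensions with the required property form a nonempty closed face of the set of invariant measures. Let $\sigma'$ be an extreme point of this face.
\end{proof}

Assume \eqref{eq:hyp} from now on, and fix an ergodic mean $m$. For $q\in\Gamma$, let $\mu_q$ be the $m_q$-law of $(T^ba,b)\in X\times Z$. Let $\nu_q$ be the $m_q$-law of $((T^{jb}a)_{j\le k},b)$, where coordinate $j$ has degree $j$. These measures are ergodic, and $\nu_q[j;j]=\mu_{jq}$.

We now use the smaller scheme $I=\{(j,s):1\le j\le s\le k\}$. Here $(j,s)$ has degree $s$, and $l*\emptyset=(l,l)$ and $l*(j,s)=(j,s+l)$.

\begin{lemma}\label{lem:flat}
Let $\sigma$ be ergodic on $X^I\times Z$, and let $\eta$ be an invariant measure on $X^k\times Z$, with all degrees equal to $1$. Suppose that
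\begin{enumerate}
\item[(a)] $\sigma[(1,1),\dots,(k,k);1]=\nu_q$;
\item[(b)] $\sigma[(1,s),\dots,(s,s);s]=\eta[1,\dots,s;1]$ for every $s\le k$;
\item[(c)] if $k\ge4$, then $\sigma[(1,1),(1,2),(2,2);1]=\sigma[(1,2),(1,4),(2,4);2]$.
\end{enumerate}
Then the projection of $\sigma$ to $X^I$ is balanced for $m_q$. Consequently, if $A$ is $k$-free, then $\eta(E^k\times Z)=0$.
\end{lemma}

\begin{proof}
Add the slots $(0,i)$ for $i\in I$, with $0*i=i$. For coprime $s,l\ge0$ with $s+l\le k$, let the \emph{block} $(s,l)$ consist of the slots $(dl,i)$ with $d\ge1$ and $s(i)=ds$. Give such a slot degree $d$. The blocks partition the slots. Put $W_{s,l}=X^{\text{block}}\times Z$, and let $(u,b)$ act on it as $su+lb$.

We define two measures on $\prod W_{s,l}$ as images of $\sigma$. For $\tau_0$, put $x_i$ in each slot $(l',i)$ and $sz$ in the $Z$-coordinate of $W_{s,l}$. For $\tau_1$, put $x_{l'*i}$ and $(s+l)z$ in these places. Then $\tau_0$ is invariant under $G\times0$, and $\tau_1$ is invariant under $\Delta$. So the measures $\lambda_c=\E^{m_q}_b(0,b)_*\tau_c$, $c=0,1$, are $G^2$-invariant. The identity \eqref{eq:bal} follows once we show that $\lambda_0=\lambda_1$.

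We check the hypotheses of Lemma \ref{lem:rigid}. Both measures satisfy the support condition, because $G$ is dense in $Z$. The determinants are nonzero, and for $k\le3$ they have absolute value at most $k$. So \eqref{eq:hyp} gives the index condition. The marginals of $\lambda_0$ and $\lambda_1$ on $W_{s,l}$ are as follows.
\begin{itemize}
\item For $(s,l)=(1,0)$, both equal $\sigma$.
\item For $(s,l)=(0,1)$, they are the two sides of (a).
\item For $(s,l)=(1,1)$ and $k\ge4$, they are the two sides of (c).
\item Since $k\le5$, every other block involves only $d=1$. Its marginals are $\sigma[(1,s),\dots,(s,s);s]$ and $\sigma[(1,s+l),\dots,(s,s+l);s+l]$, which agree by (b).
\end{itemize}
All these marginals are ergodic, so $\lambda_0=\lambda_1$. Finally, if $\eta(E^k\times Z)>0$, then (b) with $s=k$ provides a $t$ to which Proposition \ref{prop:sumset} applies.
\end{proof}

\subsection{A random independent set}

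\begin{proposition}\label{prop:random}
Let $A$ be $k$-free, let $m$ be ergodic, and let $Q=Q_L$. There is a random independent set $J\subset Q$ with $\mathbb P(q\in J)=m_q(A)$ for every $q\in Q$.
\end{proposition}

\begin{proof}
We construct an ergodic measure $\eta^Q$ on $X^Q\times Z$, with all degrees equal to $1$, such that $\eta^Q[q;1]=\mu_q$. We then take $J=\{q:x_q\in E\}$. Suppose that $q,2q,\dots,kq$ are congruent modulo $e$ to elements of $Q$, and let $\eta$ be the marginal on these $k$ coordinates and $Z$. Thus $\eta[j;1]=\mu_{jq}$. To prove independence it suffices to find, for each such $q$, a measure $\sigma$ as in Lemma \ref{lem:flat}.

\emph{The case $k\le3$.} Let $\eta^Q$ be any ergodic measure with these marginals. One exists by Lemma \ref{lem:glue} with $K=\emptyset$. To build $\sigma$, start with $\nu_q$ on the coordinates $(j,j)$. For each $2\le s\le k$, adjoin the coordinates $(j,s)$ with $j<s$ by Lemma \ref{lem:glue}, with $K=\{(s,s)\}$ and $d=s$, so that (b) holds.

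\emph{The case $k\in\{4,5\}$.} Here $e=0$. Introduce coordinates $\langle q,n\rangle$ of degree $2^nq$, for $q\in Q$ and $0\le n<L$, and call $n$ the level. Let $\omega_0$ be the $m$-law of $((T^{qb}a)_{q\in Q},b)$, on level $0$. By Lemma \ref{lem:glue} and induction, $\omega_n$ has an ergodic extension $\omega_{n+1}$ to level $n+1$ with
\[
\omega_{n+1}[\text{levels }1,\dots,n+1;2]=\omega_n.
\]
Put $\omega=\omega_{L-1}$. Then
\begin{equation}\label{eq:ladder}
\omega[K^+;2d]=\omega[K;d],
\end{equation}
where $K^+$ is obtained by raising each coordinate of $K$ by one level.

For each odd $q_0\in Q$, place the measure
\[
\omega[\langle2^iq_0,L-1-i\rangle_{0\le i<L};2^{L-1}q_0]
\]
on the coordinates $2^iq_0$ of $X^Q$. Let $\eta^Q$ be an ergodic joining of these measures over $Z$, given by Lemma \ref{lem:glue}. By \eqref{eq:ladder} we have $\eta^Q[q;1]=\mu_q$, and
\[
\eta[1,2,4;1]=\omega[\langle q,2\rangle,\langle2q,1\rangle,\langle4q,0\rangle;4q].
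\]
To build $\sigma$, start with $\omega[K;q]$, where $K$ consists of the coordinates
\[
(j,j)=\langle jq,0\rangle\ \ (j\le k),\quad(1,2)=\langle q,1\rangle,\quad
(2,4)=\langle2q,1\rangle,\quad(1,4)=\langle q,2\rangle.
\]
Condition (a) holds by the definition of $\omega_0$. By \eqref{eq:ladder}, so do (c) and the cases $s\le2$ of (b). The condition in (b) for $s=4$ holds on the coordinates $(1,4),(2,4),(4,4)$, so Lemma \ref{lem:glue} lets us adjoin $(3,4)$. For $s=3$ and $s=5$, glue over $(s,s)$ as before.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $A$ be $k$-free and $Q=Q_L$. For $R\subset Q$, let $J(R)\subset R$ be an independent set of maximal weight. Proposition \ref{prop:random} gives
\[
\sum_{q\in R}w(q)m_q(A)\le w(J(R))
\]
for ergodic $m$. By the Krein--Milman theorem this holds for all invariant means.

Put $R_N(x)=\{q\in Q:qx\in\Phi_N\}$. For $R\ne\emptyset$, the sequence $Y^R_N=\{x:R_N(x)=R\}$ is stable. For fixed $q$, the sequences $q\cdot Y^R$ with $R\ni q$ partition $\Phi$ up to $\approx$. Choose an ultrafilter that realizes $\ud(A)$. By Lemma \ref{lem:means},
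\[
|Q|\,\ud(A)=\sum_{R\ne\emptyset}\sum_{q\in R}\|A\cap q\cdot Y^R\|
\le\sum_{R\ne\emptyset}\|Y^R\|\,w(J(R))\le|Q|\limsup_{N\to\infty}\delta_{L,N}.
\]
Thus $\theta_k(\Phi)\le\limsup_N\delta_{L,N}$ for every $L$.
\end{proof}

\section{Optimality of the bounds}\label{sec:optimal}

\subsection{Constructing $k$-free sets}

The next lemma adapts the constructions in \cite[Section 5]{CKMR}.

\begin{lemma}\label{lem:build}
Suppose that $jG$ is infinite for all $j\le k$, and let $\theta\in[0,1]$. Assume that, for every finite $K\subset G$ and $\varepsilon>0$, there are infinitely many $N$ for which some $S\subset\Phi_N$ satisfies
\[
|S|\ge(\theta-\varepsilon)|\Phi_N|,\qquad\bigcap_{j\le k}(S+K)/j=\emptyset.
\]
Then some $k$-free set $A$ has $\ud(A)\ge\theta$.
\end{lemma}

\begin{proof}
Let $K_n$ be finite symmetric sets increasing to $G$. Suppose that the finite sets $A_1,\dots,A_{n-1}$ are chosen, and let $A_{<n}$ be their union. The set
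\[
D_n=\bigcup_{j,j'\le k}\big(j(A_{<n}+K_n)+j'K_n\big)/j'
\]
is a finite union of cosets of subgroups of infinite index, so it has density zero. Take $S$ for $K_n$, $\varepsilon=1/n$ and a large $N$, and put $A_n=S\setminus D_n$. If the values of $N$ grow fast enough, then $A=\bigcup A_n$ has $\ud(A)\ge\theta$.

Suppose that $t+B^{+k}\subset A$ with $B$ infinite. Fix $b_0\in B$, put $t_j=t+(k-j)b_0$, and choose $n_0$ with all $t_j\in K_{n_0}$. Take $b\in B$ with $b+t_1\notin A_{<n_0}$. Let $n\ge n_0$ be least such that all the points $y_j=jb+t_j$ lie in $A_{<n+1}$. Then some $y_j$ lies in $A_n$. If some $y_{j'}$ were in $A_{<n}$, the identity $j'y_j=j(y_{j'}-t_{j'})+j't_j$ would put $y_j$ in $D_n$. So all $y_j$ lie in $A_n$. Then $jb\in A_n+K_n$ for all $j\le k$, a contradiction.
\end{proof}

\begin{remark}\label{rem:stable}
Let $G$ be $k$-regular, and let $S\subset\Phi$ be stable with $\bigcap_{j\le k}S/j\approx\emptyset$. For finite $K$ we also have $D:=\bigcap_j(S+K)/j\approx\emptyset$. The sets $S_N\setminus(D_N-K)$ then satisfy the emptiness condition of Lemma \ref{lem:build}, and they have size $|S_N|-o(|\Phi_N|)$.
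\end{remark}

Let $G$ be $k$-regular and fix $Q=Q_L$. If $e=0$, let $\Xi$ be the group of exponent vectors $(a_p)_{p\le k}$ modulo $L$, written multiplicatively. If $e>0$, let $\Xi$ be the group of residues of $\Gamma$ modulo $e$. The natural map $q\mapsto[q]$ from $\Gamma$ to $\Xi$ is multiplicative, and it is a bijection on $Q$. We need a Rokhlin lemma for dilations, which we prove by the standard device of random markers.

\begin{lemma}\label{lem:tower}
Given countably many stable sequences, there are maps $\chi_N\colon G\to\Xi$ with the following property. For each given sequence $Y$, each $g\in G$ and each $p\in\Gamma$, all but $o(|\Phi_N|)$ points $x\in Y_N$ satisfy $\chi_N(x+g)=\chi_N(x)$ and $\chi_N(px)=[p]\chi_N(x)$.
\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to treat one $Y$ and finitely many $g$ and $p$, allowing $\varepsilon|Y_N|+o(|\Phi_N|)$ exceptions. Take $\tilde Q=Q_{L'}$ with $L'$ large. Take a finite set $F\subset G$ that is almost invariant under $eG$ and under the elements $qg$ with $q\in\tilde Q$.

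Give the points of $G$ independent labels, uniform in $[0,1]$. Put $\Omega(x)=\bigcup_{q\in\tilde Q}(qx+F)$. Define $\chi(x)=[q]^{-1}$, where $q$ is least such that $qx+F$ contains the largest label in $\Omega(x)$.

If $q\not\equiv q'\pmod e$, then $G[q-q']$ has infinite index. So, for all but $o(|\Phi_N|)$ points $x\in Y_N$, the translates of $F$ that make up $\Omega(x)$, $\Omega(x+g)$ and $\Omega(px)$ are disjoint whenever they involve incongruent multiples of $x$. For such $x$, these three sets differ in an arbitrarily small proportion of their points, if $L'$ and then $F$ are chosen suitably. With probability at least $1-\varepsilon$, one point then has the largest label in all of them. In that event both identities hold. For each $N$, choose a labelling with at most the expected number of exceptions.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $Q^\circ$ be the set of $q\in Q$ such that each $jq$, $j\le k$, is congruent modulo $e$ to an element $q_j\in Q$. Then $|Q^\circ|/|Q|\to1$ as $L\to\infty$. Apply Lemma \ref{lem:tower} to the sequences $q\cdot(\Phi/q')$ with $q,q'\in\Gamma$. With $R_N(x)$ and $J(R)$ as at the end of Section \ref{sec:five}, define stable sequences $D_q\subset\Phi/q$ by
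\[
D_{q,N}=\{x:\chi_N(x)=1,\ q\in J(R_N(x))\cap Q^\circ\}\qquad(q\in Q).
\]
We may multiply each $\chi_N$ by a constant in $\Xi$. Averaging over this constant, we can arrange that
\[
\sum_qw(q)|D_{q,N}|\ge\frac1{|Q|}\sum_xw(J(R_N(x))\cap Q^\circ)
\ge\Big(\delta_{L,N}-\frac{|Q\setminus Q^\circ|}{|Q|}-o(1)\Big)|\Phi_N|.
\]
The last step uses $w(q)|\Phi_N/q|=(1+o(1))|\Phi_N|$.

Up to $\approx$, the sequence $q\cdot D_q$ lies in $\Phi\cap\{\chi=[q]\}$. These sequences are therefore essentially disjoint, and $S=\Phi\cap\bigcup_qq\cdot D_q$ has size $\sum_qw(q)|D_{q,N}|+o(|\Phi_N|)$.

Let $q\in Q^\circ$. For all but $o(|\Phi_N|)$ points $x$ of $q\cdot D_q$ we have $\chi_N(jx)=[q_j]$, and $jx$ can lie in $S$ only by lying in $q_j\cdot D_{q_j}$. Since $(q_j\cdot D_{q_j})/j\approx q\cdot D_{q_j}$, we get
\[
(q\cdot D_q)\cap\bigcap_{j\le k}S/j\approx q\cdot\bigcap_{j\le k}D_{q_j}=\emptyset,
\]
because each $J(R)$ is independent. Hence $\bigcap_jS/j\approx\emptyset$. Letting $L$ vary, Remark \ref{rem:stable} and Lemma \ref{lem:build} give a $k$-free set with $\ud(A)\ge\delta_k(\Phi)$.
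\end{proof}

In particular, under \eqref{eq:hyp} the outer limit superior in Definition \ref{def:delta} is a limit.

\subsection{Explicit values}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Suppose first that $e=0$, and put $R(x)=\{0\le i<L:2^ix\in\Phi_N\}$. The index $i$ has weight $(\ell/r)^i$, and independent sets are those without two consecutive indices.

Let $\ell\ge r$, and consider a maximal run of consecutive elements of $R(x)$, with top $i_0$. The $n$-th largest element of an independent subset of the run is at most $i_0-2(n-1)$. So $\{i_0,i_0-2,\dots\}$ is optimal. The indicator that $i\in R(x)$ is omitted from this choice is
\[
\sum_{j=1}^{L-1-i}(-1)^{j-1}\,1[i,\dots,i+j\in R(x)].
\]
By Lemma \ref{lem:stable}, the sum over $x$ of $(\ell/r)^i\,1[i,\dots,i+j\in R(x)]$ is $(a_j(N)+o(1))|\Phi_N|$, also for $j=0$. Summing over $i$ gives
\[
1-\delta_{L,N}=\sum_{j=1}^L(-1)^{j-1}(1-j/L)a_j(N)+o(1).
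\]
If $\ell<r$, we select from the bottom of each run instead. This replaces $a_j$ by $(\ell/r)^ja_j$.

Now let $e>0$, and let $n$ be the order of $2$ modulo $e$. Lemma \ref{lem:stable} gives $w\equiv1$ and $a_j=a_{n-1}+o(1)$ for $j\ge n-1$. The indices now form a cycle of length $n$. Proper subsets of the cycle split into runs as before, while from the full cycle we must omit $\lceil n/2\rceil$ indices. Hence
\[
1-\delta_{L,N}=\sum_{j=1}^{n-2}(-1)^{j-1}(a_j-a_{n-1})+\frac{\lceil n/2\rceil}na_{n-1}+o(1).
\]
This agrees with the stated formula, since $\sum_{j\le L}(-1)^{j-1}(1-j/L)\to1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}, apart from the bound $\theta_k\ge1-1/(2k)$]
The set
\[
C=\bigcup_{i\ge0}(2k)^{-i}\Big(\frac1{2k},\frac1k\Big]
\]
has measure $1/(2k-1)$. We use two of its properties.

First, $C$ meets $\{x,2x,\dots,kx\}$ whenever $0<x\le1/k$. By scaling we may assume that $x>1/(2k^2)$. Then the least $j$ with $jx>1/(2k)$ satisfies $j\le k$ and $jx\le1/k$.

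Second,
\begin{equation}\label{eq:dual}
\sum_{j\le k}\frac{1_C(y/j)}j\le1_{(0,1]}(y).
\end{equation}
Indeed, points of different components of $C$ have ratio greater than $k$, and points of the same component have ratio less than $2$. So the indices that contribute lie in a range $j_0\le j<2j_0$, and their reciprocals sum to at most $1$.

Put $Y_N=\{x\in\Z:x/N\in C\}$. By the first property, Remark \ref{rem:stable} applies to $\Phi\setminus Y$. Hence $\theta_k\ge1-1/(2k-1)$.

Conversely, let $S\subset\Phi$ be stable with $\bigcap_jS/j\approx\emptyset$. Up to $\approx$, the sequences $(\Phi\setminus S)/j$ cover $Y$. By Lemma \ref{lem:stable} and \eqref{eq:dual},
\[
|Y_N|\le\sum_{j\le k}\frac1j|(j\cdot Y)_N\setminus S_N|+o(N)\le|\Phi_N\setminus S_N|+o(N).
\]
Applying this to the sequences $S$ built in the previous subsection gives $\delta_k\le1-1/(2k-1)$. The case $k\le5$ now follows from Theorem \ref{thm:main} and Lemma \ref{lem:shift}. The upper bound on $\theta_k$ for $k\ge6$ follows from Theorem \ref{thm:all}, since $\alpha_k=1/k$ and $\sum_jn_j=2^{k-1}$.
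\end{proof}

\section{Necessity of the assumptions}\label{sec:necessity}

\subsection{The group has to be regular and $\alpha_k$ has to be positive}\label{sec:regular}

We complete the proof of Theorem \ref{thm:all} by showing that $\theta_k(\Phi)=1$ in the three remaining cases.

\emph{Case 1: $G/pG$ is infinite for some prime $p\le k$.} We use a Straus-type construction, as in Ackelsberg \cite{Ack}. Enumerate $G=\{t_1,t_2,\dots\}$ and fix $\varepsilon>0$. Choose subgroups $H_i\supset pG$ of finite index at least $2^{i+1}/\varepsilon$. By deleting finitely many points from $t_i+H_i$, we obtain a set $H_i'$ with $|H_i'\cap\Phi_N|\le2^{-i}\varepsilon|\Phi_N|$ for all $N$. Then $A=G\setminus\bigcup_iH'_i$ has $\ud(A)\ge1-\varepsilon$.

Suppose that $t+B^{+k}\subset A$ with $B$ infinite. Fix $b_0\in B$ and write $t+(k-p)b_0=t_i$. Some infinite $B'\subset B$ lies in one coset of $H_i$. Then $t_i+(B')^{+p}$ is an infinite subset of $A\cap(t_i+H_i)$, which is impossible.

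\emph{Case 2: $G/pG$ is finite for all primes $p\le k$, but some such $G[p]$ is infinite.} For finite $K\subset G$ and a finite subgroup $H\le G[p]$, we have $|p(\Phi_N+K)|\le|\Phi_N+K+H|/|H|$. Since $|H|$ is unbounded, $|p(\Phi_N+K)|=o(|\Phi_N|)$. Put $S=\Phi_N\setminus(p(\Phi_N+K)-K)$. No $x$ has both $x$ and $px$ in $S+K$, so Lemma \ref{lem:build} applies with $\theta=1$.

\emph{Case 3: $G$ is $k$-regular and $\alpha_k(\Phi)=0$.} After passing to a subsequence, we have $\bigcap_j\Phi/j\approx\emptyset$. Apply Remark \ref{rem:stable} with $S=\Phi$, and then Lemma \ref{lem:build}.

The relation between $\theta_k^0$ and $\theta_k$ is Lemma \ref{lem:shift} when $[G:kG]<\infty$. Otherwise Case 1 gives $\theta_k^0\ge\theta_k=1$. \qed

\subsection{There can be at most five summands}

The sums $b_3+b_2+4b_1$ and $b_3+2b_2+3b_1$ have partial coefficient sums $1,2,6$ and $1,3,6$. They pass from $1$ to $6$ by doubling and tripling in opposite orders. We separate them with a cocycle on which doubling and tripling fail to commute.

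\begin{proposition}\label{prop:six}
Let $\varepsilon>0$. There are integers $M_1<N_1<M_2<\cdots$ with $M_{n+1}/N_n\to\infty$, and sets $A_n'\subset(M_n,N_n]$ with $|A'_n|\ge(\frac12-\varepsilon)N_n$, such that $A'=\bigcup_nA_n'$ has the following property. There are no $t\in\Z$ and infinite $B\subset\N$ such that, for each $u\in t+B^{+5}$, we have $b+u\in A'$ for all large $b\in B$.
\end{proposition}

\begin{proof}
\emph{Step 1: approximate eigenfunctions.} For each $i$ there are Borel maps $\xi_i,\eta_i\colon\T\to\F_2$ such that, outside a set of measure $2^{-i}$,
\[
\xi_i(2x)=\xi_i(x)+1,\quad\xi_i(3x)=\xi_i(x),\quad
\eta_i(2x)=\eta_i(x),\quad\eta_i(3x)=\eta_i(x)+1.
\]
To see this, fix a large $L$, cut $\T$ into very short arcs, and give the arcs independent uniform labels. Let $(\xi_i(x),\eta_i(x))$ be $(c,d)$ modulo $2$, where $(c,d)\in[0,L)^2$ maximizes the label at $2^c3^dx$. For most $x$, the points $2^c3^dx$ with $0\le c,d\le L$ lie in distinct arcs. For such $x$ the identities hold with probability $1-O(1/L)$. So some labelling works.

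\emph{Step 2: the cocycle.} Regard $\xi_i$ and $\eta_i$ as functions of the $i$-th coordinate of $z\in\T^\N$, and put
\[
F_n=\sum_{i<n}\xi_i(\eta_i+\eta_{i+1}).
\]
Choose $\gamma\in\T^\N$ that defines an ergodic rotation, with $\gamma_i$ so small that translation by $\gamma_i$ changes $(\xi_i,\eta_i)$ on a set of measure at most $2^{-i}$. By the Borel--Cantelli lemma, the following sequences are eventually constant for almost every $z$ and all $u\in\Z$:
\begin{gather*}
\rho(u,z)=\lim_n\big(F_n(z+u\gamma)+F_n(z)\big),\\
\psi_2(z)=\lim_n\big(F_n(2z)+F_n(z)+\eta_n(z)\big),\qquad
\psi_3(z)=\lim_n\big(F_n(3z)+F_n(z)\big).
\end{gather*}
Almost everywhere, $\eta_n(z+u\gamma)=\eta_n(z)$ and $\eta_n(3z)=\eta_n(z)+1$ for large $n$. Hence
\begin{gather}
\rho(u+u',z)=\rho(u,z)+\rho(u',z+u\gamma),\label{eq:c1}\\
\rho(pu,pz)=\rho(u,z)+\psi_p(z+u\gamma)+\psi_p(z)\qquad(p=2,3),\label{eq:c2}\\
\psi_2(3z)+\psi_2(z)+\psi_3(2z)+\psi_3(z)=1.\label{eq:c3}
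\end{gather}
Let $\Omega$ be a Borel set of full measure on which all this holds, and which is mapped into itself by $z\mapsto2z$, $3z$ and $z\pm\gamma$. By Lusin's theorem there is a compact set $C\subset\Omega$, of measure greater than $1-\varepsilon$, such that $\psi_2$, $\psi_3$ and all the functions $\rho(u,\cdot)$ are continuous on each translate $C+t\gamma$, $t\in\Z$.

\emph{Step 3: the set.} By Birkhoff's theorem there are points $\zeta_n\in\Omega$ with $\zeta_n\to0$ such that each set $\{x\in\N:\zeta_n+x\gamma\in C\}$ has density greater than $1-\varepsilon$. Choose $M_n$ and $N_n$ growing fast enough. Split $\{x\in(M_n,N_n]:\zeta_n+x\gamma\in C\}$ according to the value of $\rho(x,\zeta_n)$, and let $A_n'$ be the larger part.

\emph{Step 4: the contradiction.} Suppose that $t$ and $B$ exist. Passing to a subset, we may assume that $b\gamma\to z$ as $b\to\infty$ in $B$. Let $u,u'\in t+B^{+5}$. For large $b$, both $b+u$ and $b+u'$ lie in the same $A_n'$, and $n\to\infty$ with $b$. The points $\zeta_n+(b+u)\gamma\in C$ tend to $z+u\gamma$. So $z+u\gamma\in C$, and $z\in\Omega$. By \eqref{eq:c1},
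\[
0=\rho(b+u,\zeta_n)+\rho(b+u',\zeta_n)=\rho(u'-u,\zeta_n+(b+u)\gamma).
\]
The right side tends to $\rho(u'-u,z+u\gamma)=\rho(u,z)+\rho(u',z)$. Thus $\rho(\cdot,z)$ is constant on $t+B^{+5}$. In particular,
\begin{equation}\label{eq:equal}
\rho(b_2+4b_1+t,z)=\rho(2b_2+3b_1+t,z)\qquad(b_1,b_2\in B).
\end{equation}

Fix $b_0\in B$, and let $C'=\bigcup_{i=0}^5(C-(t+ib_0)\gamma)$. This compact set contains $z+v\gamma$ whenever $v$ is a sum of at most five elements of $B$, and all our functions are continuous on it. Passing to a subset of $B$ again, we may assume that $\rho(b,z)=c_1$ and $\rho(2b,z)=c_2$ for all $b\in B$.

Expand the left side of \eqref{eq:equal} by \eqref{eq:c1}, and let $b_2\to\infty$. The limit is
\[
c_1+\rho(4b_1,2z)+\rho(t,2z+4b_1\gamma).
\]
By \eqref{eq:c2}, the middle term equals $c_2+\psi_2(z+2b_1\gamma)+\psi_2(z)$. Letting $b_1\to\infty$ gives
\[
c_1+c_2+\psi_2(3z)+\psi_2(z)+\rho(t,6z).
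\]
In the same way, the right side of \eqref{eq:equal} tends first to $c_2+\rho(3b_1,3z)+\rho(t,3z+3b_1\gamma)$, and then to
\[
c_1+c_2+\psi_3(2z)+\psi_3(z)+\rho(t,6z).
\]
These two limits differ by \eqref{eq:c3}, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:N}]
Let $k\ge6$ and $A=A'\cup\bigcup_n(N_n+n,kN_n]$. The upper density of $A$ is at least $1-(\frac12+\varepsilon)/k$. Suppose that $t+B^{+k}\subset A$ with $B$ infinite. Then $B$ is bounded below, so we may assume that $B\subset\N$. Fix $b_0\in B$ and $u\in t+(k-6)b_0+B^{+5}$. Then $b+u\in A$ for all $b\in B$.

If $b$ is large and $b+u\in(N_n+n,kN_n]$, then $t+kb$ lies in $(kN_n,M_{n+1}]$, which is disjoint from $A$. So $b+u\in A'$ for all large $b\in B$, contrary to Proposition \ref{prop:six}. Hence $A$ is $k$-free, and $\theta_k\ge1-1/(2k)$.
\end{proof}

\begin{remark}\label{rem:Her}
Proposition \ref{prop:six} is incompatible with \cite[Theorem 1.2]{Her} as stated in the arXiv version, according to which a translate of $A'$ would contain all the ordered patterns used above. The discrepancy appears to lie in the uniformity estimate of \cite[Section 5]{Her}, for averages of $\bigotimes_iT^{m_in}f_i$ with respect to a $\prod_iT^{l_i}$-invariant measure. That estimate is stated without assuming that the ratios $m_i/l_i$ are distinct, and it fails without this assumption. For example, take $l_1=l_2$, $m_1=m_2$, the diagonal measure, and a uniform $\pm1$-valued function $f_1=f_2$. Our example exploits such coincidences of ratios. No result of \cite{Her} is used in this paper.
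\end{remark}

\appendix

\section{Dilations of \Folner{} sequences}

For sequences $Y=(Y_N)$ and $Y'=(Y'_N)$ of finite subsets of $G$, write $Y\approx Y'$ if $|Y_N\triangle Y_N'|=o(|\Phi_N|)$. Call $Y$ \emph{stable} if $|Y_N|=O(|\Phi_N|)$ and $Y+g\approx Y$ for all $g\in G$.

Stable sequences are closed under unions, intersections and differences, and they satisfy $Y+K\approx Y$ for every finite nonempty $K$. Up to $o(|\Phi_N|)$, a stable sequence has the same number of points in any two given cosets of a subgroup. So it is equidistributed among the cosets if the index is finite, and it has $o(|\Phi_N|)$ points in each coset otherwise.

Let $G$ be $k$-regular and $q\in\Gamma$, and put $q\cdot Y=qY+\mathcal T_q$. The following extends facts from the appendix of \cite{CKMR}.

\begin{lemma}\label{lem:stable}
If $Y$ is stable, then so are $Y/q$ and $q\cdot Y$, and
\[
w(q)|Y_N/q|=|Y_N|+o(|\Phi_N|).
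\]
Up to $\approx$, the operations $Y\mapsto Y/q$ and $Y\mapsto q\cdot Y$ are mutually inverse, respect Boolean operations, and depend only on $q$ modulo $e$. In particular, $w$ is multiplicative and depends only on $q$ modulo $e$.
\end{lemma}

\begin{proof}
For finite $D$ we have $|D/q|=|G[q]|\,|D\cap qG|$. Together with $Y/q+g=(Y+qg)/q$ and equidistribution, this gives the stability and the size of $Y/q$. Applying the size formula to a symmetric difference shows that $Y\mapsto Y/q$ is injective up to $\approx$. It clearly respects Boolean operations.

For $g\in G$ there is a finite $K\ni0$ with $\mathcal T_q+g\subset\mathcal T_q+qK$. So $q\cdot Y+g\subset q\cdot(Y+K)\approx q\cdot Y$, and $q\cdot Y$ is stable. Also, $(q\cdot Y)/q=Y+G[q]\approx Y$, so the two operations are mutually inverse. Finally, if $q\equiv q'\pmod e$, then $Y/q'\subset(Y+eG)/q\approx Y/q$, and symmetrically.
\end{proof}

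Given a nonprincipal ultrafilter on $\N$, let $\|Y\|$ be the limit of $|Y_N|/|\Phi_N|$ along it. If $Y$ is stable and $\|Y\|>0$, then $m^Y(A)=\|A\cap Y\|/\|Y\|$ defines an invariant mean.

\begin{lemma}\label{lem:means}
For such $Y$, every $A\subset G$ and every $q\in\Gamma$, we have
\[
\|A\cap q\cdot Y\|=w(q)\,\|Y\|\,m^Y_q(A).
\]
\end{lemma}

\begin{proof}
We may replace $Y$ by $Y+G[q]$. The map $(x,t)\mapsto qx+t$ from $Y_N\times\mathcal T_q$ onto $(q\cdot Y)_N$ is then exactly $|G[q]|$-to-one. Counting the preimage of $A$ gives the formula.
\end{proof}

\end{document}
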